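\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Zl{Z^{\rm loc}}
\def\half{\tfrac12}

\begin{document}

\thispagestyle{empty}

\begin{center}
\vspace*{2cm}
{\LARGE\bf Twisted sectors in orbifold field theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1.5cm}

\centerline{\bf Abstract}
\vspace{2mm}
\begin{quote}\small
We ask when the anomalies localized at an orbifold fixed point can be removed by
fermions living at that point. We treat Weyl fermions in any even dimension $D$,
at any isolated singularity $\C^n/\Z_N$, and include gauge, gravitational and
normal-bundle anomalies. We show that such a twisted sector exists if and only
if finitely many explicit sums are integers, provided that $N$ is coprime to the
torsion index of the unbroken gauge group. The proviso always holds for products
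of $U(m)$, $SU(m)$ and $Sp(m)$. For an arbitrary group, we give a twisted sector
in closed form whenever the twist lifts to an anomaly-free $U(1)$, and prove that
with two extra dimensions such a lift is also necessary. Finally, for every even
$D\ge6$ we exhibit a $Spin(D+6)$ model with no bulk anomaly and no fermionic zero
modes. Its localized anomalies have integer coefficients, yet they can be
cancelled neither by localized fermions nor by Chern--Simons or Green--Schwarz
terms.
\end{quote}

\newpage

\section{Introduction}

Orbifolds \cite{Dixon} are an economical way to obtain chiral fermions and a
smaller gauge group from a higher-dimensional theory. In string theory their
fixed points come with twisted sectors, whose spectrum is dictated by the
world-sheet theory. Together with Green--Schwarz (GS) terms \cite{gs}, the twisted
fermions cancel the anomalies that the bulk fields induce at the fixed points. A
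field theory comes with no such rule. Its localized fields are put in by hand,
and it is not clear in advance that a consistent choice exists.

The problem was first met in five dimensions. On $S^1/\Z_2$ the anomaly sits at
the fixed points and vanishes together with that of the zero modes \cite{ACG}.
Scrucca, Serone, Silvestrini and Zwirner \cite{SSSZ} found that on
$S^1/(\Z_2\times\Z_2')$ a fermion without zero modes still produces anomalies, of
opposite signs, at the two ends of the interval. Each is half the anomaly of a
four-dimensional (4-D) Weyl fermion, and they remarked that such fractions make a
twisted sector hard to devise without input from string theory. Their model was
later repaired by a Chern--Simons term \cite{PR,BCCRS}, which does not always
suffice when the fixed points break the gauge group \cite{Lee}. Localized
anomalies have since been computed on general orbifolds \cite{ABC,GQ,SS}, most
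recently from the equivariant index theorem \cite{Zhang}.

Much less is known about their cancellation. The most general result that we know
is due to von Gersdorff \cite{vG}. For a 6-D fermion with gauge twist
$e^{2\pi iV}$ on $\C/\Z_N$, he wrote the localized cubic anomaly as a multiple of
\be
\label{prev}
-{\rm tr}\,VF^3+{\rm tr}\,\lfloor V\rfloor F^3+\half\,{\rm tr}\,F^3\,.
\ee
The first term vanishes with the bulk quartic anomaly, and the last can be removed
by a GS four-form. The middle term has integer coefficients, and he concluded that
localized fermions can cancel it. He also showed that the rotations around the
fixed point are in general anomalous, so that the localized fields must be charged
under them.

In this letter we study whether \emph{all} the perturbative anomalies at a fixed
point can be cancelled at once, by fermions in genuine representations of the
unbroken gauge group $H$ and of the normal rotations. We allow any even dimension
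$D$ and any isolated singularity $\C^n/\Z_N$, and obtain four results.

\begin{itemize}
\item[(A)] For connected $H$ and arbitrary twists, a twisted sector exists only if
the finitely many sums (\ref{cond}) below are integers. This is also sufficient if
$N$ is coprime to the torsion index $t(H)$, and hence for every $N$ if $H$ is a
product of $U(m)$, $SU(m)$ and $Sp(m)$ factors.
\item[(B)] For any $H$, if the twist lifts to an anomaly-free $U(1)$, a twisted
sector is given by the closed formula (\ref{MQ}). For $n=1$ and an anomaly-free
bulk, the lift is also necessary.
\item[(C)] If the bulk is anomaly-free and the twist belongs to a connected gauge
group, a twisted sector exists whenever $N$ is coprime to $t(H)$ or the centre of
$H$ is connected.
\item[(D)] Some hypothesis of this kind is needed. In every even $D\ge6$ there is
an anomaly-free $Spin(D+6)$ theory on $T^{D-4}/\Z_2$, without fermionic zero
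modes, whose localized anomalies cannot be cancelled by localized fermions,
Chern--Simons terms or GS terms.
\end{itemize}

Results (A)--(C) say when the twisted sectors contemplated in ref.~\cite{SSSZ}
exist, in even dimensions, and how to find them without a string model. Result (D)
reproduces the pattern of anomalies of ref.~\cite{SSSZ} in a form that survives
the known remedies. It also shows that the integer coefficients in (\ref{prev})
are not enough once the global form of $H$ is taken into account.

Several ingredients come from elsewhere. The lifting condition in (B) is modelled
on the treatment of discrete anomalies by Ib\'a\~nez and Ross \cite{IR}. The link
between discrete anomalies and fermions on codimension-two defects goes back to
ref.~\cite{PTWW}, and has counterparts for crystalline phases \cite{cryst} and
monodromy defects \cite{monod}. Our construction compares the orbifold with its
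blow-up, as is done for heterotic models in ref.~\cite{GTW}. For $n=1$ and
vanishing normal curvature it reduces to the floor-function argument of
ref.~\cite{vG}. The passage from the maximal torus to $H$ uses the operators of
Demazure \cite{Dem}.

We first recall the localized anomaly and formulate the problem. We then prove (A)
in section~\ref{sec:cond}, (B) and (C) in section~\ref{sec:twisted}, and (D) in
section~\ref{sec:spin}. We close with the questions that remain open.

\section{Localized anomalies}
\label{sec:loc}

Near a fixed point, space-time is $\R^d\times\C^n/\Z_N$, with $d\ge2$ even and
$D=d+2n$. The generator of $\Z_N$ acts on the bulk fermions as
\be
\label{twist}
g=\exp\Big[\frac{2\pi i}{N}\,(b\cdot J+Q)\Big]\,.
\ee
Here $J_i$ rotates the $i$-th complex plane, and the integers $b_i$ are coprime to
$N$, so that the singularity is isolated. The operator $Q$ acts on internal
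indices. It contains both the gauge twist and any intrinsic phases assigned to
individual fields. The unbroken gauge group $H$ is compact, and we denote its
maximal torus by $T$. The bulk spectrum is a list of Weyl fermions with
chiralities $\epsilon_I=\pm1$, representations $r_I$ of $H$, and eigenvalues $Q_I$
defined modulo $N$. Since $J_i\in\Z+\half$ on fermions, $g^N=1$ requires
\be
\label{quant}
Q_I+\beta\in\Z\,,\qquad \beta\equiv\half\sum_i b_i\,.
\ee

We identify a representation with its character $r(F)={\rm tr}_r\,e^F$. The field
strength $F$ is taken in the Cartan subalgebra, and factors of $i/2\pi$ are
absorbed in it. We call $x_i$ the curvature of the $i$-th normal plane. The
\emph{degree} of a term counts its powers of $F$ and $x$, and $O(j)$ stands for
terms of degree $j$ or higher. We also set
\be
\sigma(x)=e^{-x/2}-e^{x/2}\,,\qquad \omega^a=e^{2\pi ia/N}\,,\qquad
\nu=\half\sum_i x_i\,,\qquad k=\frac d2+1\,.
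\ee
Up to an overall sign, which is a convention for chirality, the anomaly polynomial
induced at the fixed point is the $(d+2)$-form part of $\hat A\,\Zl$
\cite{SS,Zhang,vG}. Here $\hat A$ is the Dirac genus of the $d$-dimensional fixed
locus, and
\be
\label{zloc}
\Zl=\frac1N\sum_{l=1}^{N-1}\sum_I
\frac{\epsilon_I\,\omega^{lQ_I}\,r_I(F)}{\prod_i\sigma(x_i+2\pi i\,l\,b_i/N)}\,.
\ee
This standard formula is our starting point. It contains the gauge, gravitational,
normal-bundle and mixed anomalies.

A localized Weyl fermion carries a representation $r$ of $H$ and normal spins
$j_i$. The latter lie in $\Z+\half$, because a $2\pi$ rotation in any plane acts
as $-1$ on a fermion.\footnote{The unbroken normal rotations are exactly $U(1)^n$
if $n=1$, or if $b_i\ne\pm b_{i'}$ modulo $N$ for $i\ne i'$. Otherwise $U(1)^n$ is
the maximal torus of a larger group, and we do not insist on complete multiplets
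of that group. See, however, footnote~\ref{foot:odd}.} Its intrinsic phase is
chosen so that it survives the projection. It adds $\pm r(F)\,e^{j\cdot x}$ to
$\Zl$, according to its chirality. We denote by ${\cal R}_H$ the set of finite
integer combinations of such terms, and define ${\cal R}_T$ in the same way. A
\emph{twisted sector} is an element $M\in{\cal R}_H$ for which the total anomaly
polynomial vanishes.

The homogeneous parts of $\hat A$ are non-zero and independent of $F$ and $x$.
Hence $M$ is a twisted sector if and only if $\Zl+M$ has no terms of degree
$k,k-2,\dots$ For a series $f$, let
\be
\bar f(F,x)=f(-F,-x)\,,\qquad f^+=f+(-1)^k\bar f\,.
\ee
The condition then reads
\be
\label{cancel}
S+M^+=O(k+1)\,,\qquad S\equiv(\Zl)^+\,.
\ee
The left-hand side has no terms of degree $k+1$, so that $O(k+1)$ can be replaced
by $O(k+2)$. By the same reasoning in $D$ dimensions, the bulk is free of gauge,
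gravitational and mixed anomalies if and only if $\sum_I\epsilon_Ir_I$ has no
terms of degree $k+n,k+n-2,\dots$

It will be useful to restore the term $l=0$ in (\ref{zloc}). Expanding the
denominators for ${\rm Re}\,x_i<0$, we obtain a sum over the invariant modes:
\be
\label{modes}
Z=\sum_I\epsilon_I\,r_I\,Z_{Q_I}\,,\qquad
Z_Q=\sum_{\substack{j_i=1/2,\,3/2,\,\dots\\ b\cdot j+Q\,\in\,N\Z}}e^{j\cdot x}\,.
\ee
The difference $Z-\Zl$ is $\sum_I\epsilon_Ir_I/[N\prod_i\sigma(x_i)]$, and
$1/\prod_i\sigma(x_i)$ only has terms of degree $-n,-n+2,\dots$ For an
anomaly-free bulk, $Z-\Zl$ therefore has no terms of degree $k,k-2,\dots$,
negative degrees included, and we can use $Z$ in place of $\Zl$.

\section{Cancellation conditions}
\label{sec:cond}

In this section $H$ is connected, with Weyl group $W$, and nothing is assumed
about the bulk anomaly. We choose coordinates $F_A$ in which the weights of $H$
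are $w\cdot F$, with $w_A$ running over all integers. Let $\mu_{w,Q}$ be the number
of left-handed minus right-handed bulk components of weight $w$ and charge $Q$
modulo $N$. For vectors $p,s$ of non-negative integers we define
\be
\label{Cps}
C_{p,s}=\frac1N\sum_{l=1}^{N-1}\sum_{w,Q}
\Big[\mu_{w,Q}+(-1)^{k+n}\mu_{-w,-Q}\Big]\,
\frac{\omega^{l(Q+\beta+b\cdot s)}\,\prod_A\binom{w_A}{p_A}}
{\prod_i(1-\omega^{lb_i})^{s_i+1}}\,.
\ee
Sums of this type also give the $\eta$-invariants of lens spaces \cite{eta}, and
thereby the anomalies of discrete symmetries \cite{discrete}, but we shall not
need this fact.

The torsion index $t=t(H)$ is the smallest positive integer such that
\be
\label{tors}
\sum_{u\in W}{\rm sgn}(u)\,u(z)=t\prod_{\alpha>0}\alpha
\ee
for some homogeneous polynomial $z$ in the $F_A$ with integer coefficients. The
product runs over the positive roots. The prime factors of $t(H)$ are the torsion
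primes of $H$, and $t(H)=1$ if the commutator subgroup of $H$ is a product of
$SU(m)$ and $Sp(m)$ factors \cite{Dem,Tot}.

Result (A) is the following statement. \emph{A twisted sector can exist only if}
\be
\label{cond}
C_{p,s}\in\Z\qquad\mbox{\emph{for all}}\qquad
\sum_Ap_A+\sum_is_i\le\frac d2+2\,.
\ee
\emph{If $N$ and $t(H)$ are coprime, these conditions are also sufficient.}

To prove it, we expand in the variables $e^{F_A}-1$ and $e^{x_i}-1$. Reversing the
signs of $F$ and $x$ in (\ref{zloc}), and sending $l\to N-l$, gives $(-1)^n$ times
the same expression with $(w,Q)\to(-w,-Q)$. Using
\be
\label{expand}
\frac1{\sigma(x+i\theta)}=e^{(x+i\theta)/2}\sum_{s\ge0}
\frac{e^{is\theta}\,(e^x-1)^s}{(1-e^{i\theta})^{s+1}}\,,
\ee
we then find
\be
\label{Sexp}
S=e^\nu\sum_{p,s}C_{p,s}\prod_A(e^{F_A}-1)^{p_A}\prod_i(e^{x_i}-1)^{s_i}\,.
\ee
Every element of ${\cal R}_T$ has an expansion of this form with integer
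coefficients. Conversely, every finite sum of this form with integer coefficients
belongs to ${\cal R}_T$. The conditions (\ref{cond}) are thus equivalent to
\be
\label{S0}
S=S_0+O(k+2)\qquad\mbox{for some}\quad S_0\in{\cal R}_T\,.
\ee
If $M$ is a twisted sector we can take $S_0=-M^+$, and this proves necessity.

Assume now (\ref{S0}). The first step is to write $S$ in the form $f^+$ without
dividing by $2$. This is possible thanks to the normal bundle. Let $\check f$ be
obtained from $f$ by reversing the sign of $x_1$ only, and define
\be
{\cal P}f=\frac{e^{x_1}f-\check f}{e^{x_1}-e^{-x_1}}\,.
\ee
The numerator vanishes at $x_1=0$. Thus ${\cal P}$ acts on power series, lowers
the degree by at most one, and commutes with $W$. It preserves ${\cal R}_T$, since
\be
{\cal P}\,e^{jx_1}=e^{x_1/2}\,\frac{\sinh[(j+\half)x_1]}{\sinh x_1}
\ee
and $j+\half$ is an integer. Moreover, if $\bar f=(-1)^kf$, then
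\be
({\cal P}f)^+=\frac{(e^{x_1}f-\check f)+(\check f-e^{-x_1}f)}{e^{x_1}-e^{-x_1}}=f\,.
\ee
The series $\Phi=-{\cal P}S$ is therefore Weyl-invariant and obeys $\Phi^+=-S$. It
is approximated by an element of ${\cal R}_T$:
\be
M_1\equiv-{\cal P}S_0=\Phi+O(k+1)\,.
\ee
So $M_1$ cancels the anomaly, but its fields need not fill multiplets of $H$.

The second step is to assemble them into multiplets. Take $z$ as in (\ref{tors}),
and let $\zeta$ be obtained from $z$ by replacing each $F_A$ with $e^{F_A}-1$. With
$\rho$ the Weyl vector, define
\be
{\cal E}f=\frac{\sum_{u\in W}{\rm sgn}(u)\,u(e^\rho\,\zeta f)}
{\sum_{u\in W}{\rm sgn}(u)\,u(e^\rho)}\,.
\ee
By the Weyl character formula, ${\cal E}$ maps ${\cal R}_T$ into ${\cal R}_H$, and
${\cal E}1$ is an integer combination of characters of $H$. For any series $f$ the
numerator is antisymmetric, hence divisible by $\prod_{\alpha>0}\alpha$. The
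denominator is this product times $1+O(1)$, and $\zeta$ starts with $z$, which has
the same degree as the product. It follows that ${\cal E}$ does not lower the
degree, and that ${\cal E}1=t-\eta$ with $\eta=O(1)$. Since Weyl-invariant factors
pass through ${\cal E}$, we have ${\cal E}M_1=(t-\eta)\Phi+O(k+1)$. Therefore
\be
M_2\equiv\sum_{m=0}^kt^{k-m}\eta^m\,{\cal E}M_1=t^{k+1}\Phi+O(k+1)
\ee
belongs to ${\cal R}_H$ and satisfies $M_2^+=-t^{k+1}S+O(k+1)$.

The last step is to remove the factor $t^{k+1}$. Use (\ref{expand}) to expand, in
powers of $e^{x_i}-1$, the coefficient of each $e^\nu r_I$ in (\ref{zloc}). The
resulting numbers lie in $\Z[\omega,1/N]$, because $1-\omega^{lb_i}$ divides $N$ in
$\Z[\omega]$. They are also rational, because the Galois group only permutes the
values of $l$. Their denominators therefore divide powers of $N$. Truncating the
expansion, we find an integer $m\ge0$ and an element $M_3\in{\cal R}_H$ such that
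$M_3=-N^m\Zl+O(k+1)$. If $N$ and $t$ are coprime, there are integers $a,a'$ with
$a\,t^{k+1}+a'N^m=1$. Then $M=aM_2+a'M_3$ satisfies (\ref{cancel}), and the proof
is complete.\footnote{\label{foot:odd}For $N>2$ the full group of unbroken
rotations is a product of unitary groups, once the planes are suitably oriented,
and its torsion index is $1$. If $n$ is odd, the proof gives complete multiplets
of this group. One includes its Weyl group in $W$, and replaces ${\cal P}$ by
$\sum_i{\cal P}_i-(n-1)/2$, where ${\cal P}_i$ is built with $x_i$.}

The conditions can be non-trivial even without gauge fields. Consider a neutral
6-D Dirac fermion on $\C/\Z_3$, with $b=4$, whose left- and right-handed parts have
$Q=1$ and $Q=0$. Equation~(\ref{Cps}) gives
\be
C_s=-\sum_{l=1}^2\frac{\omega^{l(s+2)}}{(1-\omega^l)^{s+1}}
=0,\;-\frac13,\;\frac13,\;-\frac29,\;\frac19\qquad(s=0,\dots,4)\,.
\ee
A twisted sector exists if and only if the number of such fermions is a multiple
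of nine. For nine of them, the odd part of $\Zl$ is
$-\frac32x+\frac7{16}x^3+O(5)$, which is cancelled by $M=6\,e^{x/2}+e^{-3x/2}$.

\section{Twisted sectors}
\label{sec:twisted}

We now let $H$ be any compact group. The mode sum (\ref{modes}) is unchanged if we
shift a charge $Q_I$ by a multiple of $N$. It is also unchanged if we add two
fermions of opposite chirality, in the same representation of $H$, whose charges
agree modulo $N$. We say that the twist \emph{lifts to an anomaly-free $U(1)$} if,
after such changes, the bulk spectrum has no $D$-dimensional anomaly for
$H\times U(1)$, with the $Q_I$ as $U(1)$ charges.\footnote{The replacement
$b_1\to b_1+N$, $Q\to Q+N/2$ leaves $g$ unchanged. For the construction below it
is enough that one of the two descriptions admits a lift.} This means that
\be
\label{lift}
\widetilde R(F,\varphi)=\sum_I\epsilon_I\,r_I(F)\,e^{Q_I\varphi}
\ee
has no terms of degree $k+n,k+n-2,\dots$ in $(F,\varphi)$. Setting $\varphi=0$
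shows that the original bulk theory is then anomaly-free, so we may work with $Z$.

To write down the twisted sector, we choose positive integers $c_i$ such that
\be
\label{ci}
b_ic_i=1+Na_i\,,\qquad a_i\in\Z\,,\qquad\sum_ia_i\ \mbox{odd}\,.
\ee
This can always be done. If some $b_i$ is odd, the shift $c_i\to c_i+N$ reverses
the parity of the sum. If all $b_i$ are even, every $a_i$ is odd, which settles
the case of odd $n$. For even $n$ we first add $N$ to both $b_1$ and $b_2$, which
does not change $g$ and makes them odd.

Set $y_i=c_ix_i$, and define for $\lambda\in\Z+n/2$
\be
\label{chi}
\chi_\lambda(y)=\sum_{i=1}^n
\frac{e^{\lambda y_i}}{\prod_{i'\ne i}\sigma(y_{i'}-y_i)}\,.
\ee
For $\lambda>-n/2$, the interpolation formula for complete symmetric polynomials
identifies $\chi_\lambda$ with the sum of $e^{j'\cdot y}$ over
$j'_i=\half,\frac32,\dots$ with $\sum_ij'_i=\lambda$. This sum is empty if
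$\lambda<n/2$. The other values follow from
$\chi_{-\lambda}(y)=(-1)^{n-1}\chi_\lambda(-y)$. In all cases $\chi_\lambda$ is a
finite integer combination of exponentials $e^{j'\cdot y}$ with
$j'_i\in\Z+\half$. Finally, let $h_i$ run in unit steps from $-(c_i-1)/2$ to
$(c_i-1)/2$, and let $\theta$ be the step function.

The first half of (B) is the following statement. \emph{If the twist lifts to an
anomaly-free $U(1)$, then $M=\sum_I\epsilon_I\,r_I\,M_{Q_I}$ is a twisted sector,
where the sum runs over the lifted spectrum and}
\be
\label{MQ}
M_Q=\sum_h\sum_{\kappa\in\Z+\frac12}
\big[\theta(\kappa)-\theta(\lambda)\big]\,e^{h\cdot x}\,\chi_\lambda(y)\,,
\qquad\lambda\equiv N\kappa-Q-b\cdot h\,.
\ee

We first check that $M\in{\cal R}_H$. Equations (\ref{quant}) and (\ref{ci}) imply
$\lambda\in\Z+n/2$. The value of $\theta(0)$ is irrelevant, since $\lambda=0$ can
only occur for even $n$, and then $\chi_0=0$. Only finitely many $\kappa$
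contribute, and the normal spins $h_i+c_ij'_i$ lie in $\Z+\half$, as required.

Next, each $j_i$ in (\ref{modes}) can be written in exactly one way as
$h_i+c_ij'_i$, with $j'_i=\half,\frac32,\dots$ By (\ref{ci}),
\be
b\cdot j+Q=b\cdot h+Q+\sum_ij'_i+N\sum_ia_ij'_i\,,\qquad
\sum_ia_ij'_i\in\Z+\half\,.
\ee
The mode is thus invariant precisely when $\sum_ij'_i=N\kappa-Q-b\cdot h$ for some
$\kappa\in\Z+\half$. Consequently
\be
Z_Q=\sum_h\sum_\kappa\theta(\lambda)\,e^{h\cdot x}\,\chi_\lambda(y)\,.
\ee
Adding $M_Q$ replaces $\theta(\lambda)$ with $\theta(\kappa)$. The range of
$\kappa$ no longer depends on $Q$, and each term of (\ref{chi}) gives a geometric
series. Summing over the spectrum, we obtain the identity
\be
\label{master}
Z+M=\sum_{i=1}^n\frac{\widetilde R(F,-y_i)\,B_i(x)}
{\sigma(Ny_i)\prod_{i'\ne i}\sigma(y_{i'}-y_i)}\,,\qquad
B_i(x)=\sum_he^{h\cdot x-(b\cdot h)y_i}\,.
\ee
The range of $h$ is symmetric, so $B_i$ is even in $x$. Each denominator is a
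product of $n$ odd functions with simple zeros. The factor multiplying
$\widetilde R$ therefore only has terms of degree $-n,-n+2,\dots$ The terms of
degree $k,k-2,\dots$ in (\ref{master}) then come from the terms of degree
$k+n,k+n-2,\dots$ in $\widetilde R$, which vanish by assumption. This proves the
statement.

For $n=1$ we can choose the generator of $\Z_N$, and the charges $Q$, so that
$b=N+1$. The second half of (B) refers to this convention. \emph{For $n=1$ and an
anomaly-free bulk, a twisted sector exists only if the twist lifts to an
anomaly-free $U(1)$.}

Indeed, we can now take $c=1$. By (\ref{quant}), every charge has a representative
with $|Q_I|<N/2$, for which $M_{Q_I}=0$. Calling $\widetilde R_0$ the character
(\ref{lift}) for these representatives, eq.~(\ref{master}) becomes
$Z=\widetilde R_0(F,-x)/\sigma(Nx)$. On the other hand, any localized fermion can
be written as
\be
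r\,e^{jx}=\frac{r\,e^{(j-N/2)x}-r\,e^{(j+N/2)x}}{\sigma(Nx)}\,.
\ee
The numerator describes two bulk fermions of opposite chirality with
$Q=-j\pm N/2$. These charges obey (\ref{quant}) and agree modulo $N$. Any
$M\in{\cal R}_H$ thus defines a lifted spectrum, with
\be
\widetilde R(F,-x)=\sigma(Nx)\,(Z+M)\,.
\ee
If $M$ is a twisted sector, $Z+M$ has no terms of degree $k,k-2,\dots$ Since
$\sigma$ is odd, $\widetilde R$ has no terms of degree $k+1,k-1,\dots$, and the
lift is anomaly-free.

We can now derive (C). Let the bulk theory be anomaly-free, with a compact
connected gauge group $G$. Let $g$ be a rotation times an element $\gamma\in G$,
with no further phases, and let $H$ be the identity component of the centralizer
of $\gamma$. \emph{A twisted sector exists if $\gamma$ lies in the identity
component of the centre of $H$, or if $N$ and $t(H)$ are coprime.}

To see this, write $\gamma=e^{2\pi iQ/N}$ with $Q$ in the Cartan subalgebra. Then
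$\widetilde R(F,\varphi)$ is the bulk character evaluated at $F+\varphi Q$, so the
twist lifts to an anomaly-free $U(1)$ commuting with $T$. In the first case $Q$ can
be chosen to commute with all of $H$, and (\ref{MQ}) is the answer. In general,
(\ref{MQ}) gives a twisted sector for $T$. The conditions (\ref{cond}) are the same
for $T$ and for $H$, so they hold, and (A) settles the second case.

The first case includes the breakings of $SU(5)$ to the Standard Model group, of
$Spin(10)$ to $SU(5)\times U(1)$, and of $E_6$ to $Spin(10)\times U(1)$, for which
$H$ has a connected centre. For the second, recall that the torsion primes of $H$
are among those of $G$ \cite{Borel}. It therefore covers \emph{every} $\gamma$ when
$G$ is a product of $U(m)$, $SU(m)$ and $Sp(m)$ factors. It also covers odd $N$ for
$Spin(m)$ and $G_2$, $N$ coprime to $6$ for the simply connected $F_4$, $E_6$ and
$E_7$, and $N$ coprime to $30$ for $E_8$.

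As an illustration, take a 6-D $U(1)$ theory with one left-handed fermion of
charge $q=7$, nine left-handed of charge $3$, five right-handed of charge $5$ and
five right-handed of charge $1$. The signed sums of $1$, $q^2$ and $q^4$ vanish, so
the bulk is anomaly-free. On $\C/\Z_2$, with $b=3$ and $Q=q/2$, eq.~(\ref{MQ})
gives
\be
M=9\,e^{3F-x/2}-5\,e^{5F-3x/2}+e^{7F-x/2}+e^{7F-5x/2}\,.
\ee
The signed sums of $q^3$, $q$ and $qj^2$ over these fields are $304$, $16$ and
$-4$, and those of $j$, $j^3$ and $q^2j$ vanish. Expanding (\ref{zloc}) gives the
opposite values.

\section{$Spin(D+6)$ models}
\label{sec:spin}

The hypotheses of (C) cannot be dropped, as we now show. Take $d=4$, $D=4+2n$ and
$G=Spin(2n+10)$. The bulk contains a left-handed fermion in the half-spinor
representation $\Delta_+$ and a right-handed one in $\Delta_-$. For $D=6$ these are
the ${\bf 32}$ and ${\bf 32}'$ of $Spin(12)$. In orthonormal coordinates $F_A$, the
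bulk character is
\be
\label{euler}
\Delta_+(F)-\Delta_-(F)=\prod_{A=1}^{n+5}2\sinh\frac{F_A}2=O(n+5)\,.
\ee
Since $k+n=n+3$, all perturbative bulk anomalies vanish.

There is no global bulk anomaly either, by an argument similar to that of
ref.~\cite{Wen}. Such an anomaly is measured by the exponentiated $\eta$-invariant
on closed $(D+1)$-manifolds \cite{WY}. By (\ref{euler}), this phase does not change
when the connection is deformed. The vector representation defines a bundle of
rank $D+6>D+1$, which has a section of unit length. For a connection preserving
this section, $\Delta_+$ and $\Delta_-$ are isomorphic as bundles with connection,
and their phases cancel.

We divide by $\Z_2$, with $b_i=1$, and take for $\gamma$ the rotation by $\pi$ in
the last $n+2$ planes of the gauge group. On the fermions, both $\gamma$ and the
space-time rotation square to $(-1)^n$, so that $g^2=1$ with no extra phase. The
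unbroken group is
\be
H=\big[Spin(6)\times Spin(2n+4)\big]/\Z_2\,,
\ee
where $\Z_2$ acts as $-1$ on the spinors of both factors. Inserting $\gamma$ shifts
$F_A$ by $i\pi$ for $A\ge4$, and (\ref{zloc}) gives
\be
\label{zspin}
\Zl=\frac12\,
\frac{\prod_{A=1}^32\sinh\frac{F_A}2\,\prod_{A=4}^{n+5}2i\cosh\frac{F_A}2}
{\prod_{i=1}^n\big(-2i\cosh\frac{x_i}2\big)}
=2(-1)^{n+1}F_1F_2F_3+O(5)\,.
\ee
The only localized anomaly is thus the cubic one of $Spin(6)=SU(4)$.

The cubic part of any character of $H$ has the form
\be
\half\big({\cal A}\,F_1F_2F_3+{\cal A}'F_4F_5F_6\big)\,.
\ee
Here ${\cal A}'=0$ unless $n=1$, since $Spin(2n+4)$ has no cubic invariant for
$n\ge2$. A ${\bf 4}$ or $\bar{\bf 4}$ of the first factor has ${\cal A}=\pm1$. The
anomaly (\ref{zspin}) has ${\cal A}=\pm4$ and ${\cal A}'=0$, and so its coefficient
is an integer. However, \emph{every representation of $H$ satisfies}
\be
\label{mod8}
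{\cal A}+{\cal A}'\equiv0\pmod 8\,.
\ee

To prove this, recall that the representation ring of a simply connected group is
the polynomial ring in its fundamental representations. The characters of $H$ are
therefore integer combinations of products of fundamental representations of the
two factors, each product containing an even number of spinors. The fundamental
representations other than spinors are real and have no cubic anomaly. As there
are no linear invariants, the anomaly of a product is the sum, over its factors,
of the anomaly of that factor times the dimensions of the others.

A product without spinors then has ${\cal A}+{\cal A}'=0$. Every spinor has a
dimension divisible by $4$, so a product with four or more spinors gives a
multiple of $64$. For a product with two spinors, ${\cal A}+{\cal A}'$ is an
integer multiple of one of the following numbers:
\begin{itemize}
\item $\pm4\pm4$, if both spinors belong to $Spin(6)$ factors;
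\item $2^{n+1}$, if $n\ge2$ and exactly one of them belongs to $Spin(2n+4)$;
\item $0$, if $n\ge2$ and both belong to $Spin(2n+4)$.
\end{itemize}
All of these are multiples of $8$, which proves (\ref{mod8}).

No set of localized fermions can therefore cancel (\ref{zspin}), whatever their
normal spins. Four fundamentals of the first $SU(4)$ would have the right anomaly,
but they change sign under an element that is the identity of $G$. Note that the
conditions (\ref{cond}) do hold in this model, by the argument used for (C). The
coprimality assumption is thus needed in (A) as well.

Inflow does not help. At a fixed point, Chern--Simons and GS terms contribute
either restrictions of $G$-invariant polynomials or products of invariant
polynomials of lower degree \cite{GQ,vG}. Switch off the tangent and normal
curvatures. There is no cubic term of the first kind, because $G$ has no cubic
invariant. There is none of the second kind, because $H$ has no linear invariant.
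Hence (\ref{mod8}) remains an obstruction when the mechanisms are combined.

To complete the proof of (D), we compactify on $T^{2n}/\Z_2$ with a Wilson line
$-1\in Spin(2n+10)$ along one circle. It acts trivially on the gauge fields and
makes both fermions antiperiodic, so that there are no fermionic zero modes. The
twist is $\gamma$ at half of the $4^n$ fixed points and $-\gamma$ at the others.
The localized anomalies are ${\cal A}=4$ on one half and ${\cal A}=-4$ on the
other, and their sum vanishes, exactly as in the model of ref.~\cite{SSSZ}. Here,
however, none of them can be removed by localized fermions or by inflow. One would
have to resort to something else, such as changing the bulk spectrum or breaking
$H$ further.

\section{Outlook}

For the unitary and symplectic groups, the existence of a twisted sector at an
isolated cyclic singularity is decided by the finite test (\ref{cond}). The test is
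passed automatically when the bulk is anomaly-free and the twist lies in its gauge
group. Intrinsic phases can make it fail, and for other groups the global form of
$H$ gives a further obstruction. The fixed points are treated independently, so
these statements apply to any compact orbifold whose singularities are of this
type, and in particular to all $T^2/\Z_N$ models. They concern anomalies only. The
twisted sector is not unique, and we do not claim that it arises from a string
model.

Our analysis is limited to bulk fermions of spin $1/2$ and to perturbative
localized anomalies. Results (B) and (C) also require the bulk anomaly to vanish,
whereas in supersymmetric models it usually only factorizes. The identity
(\ref{master}) needs no such assumption, and indicates how to proceed. Take $n=1$
and $b=N+1$, and let ${\cal I}(x,F,\varphi)$ be the bulk anomaly polynomial of the
lifted spectrum, with normal curvature $x$. After adding (\ref{MQ}), the anomaly
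left at the fixed point is
\be
-\frac{{\cal I}(Nx,F,-x)-{\cal I}(x,F,0)}{Nx}\,.
\ee
If ${\cal I}=XY$, this equals $-(X\,\delta Y+Y\,\delta X+Nx\,\delta X\,\delta Y)$,
where $\delta X=[X(Nx,F,-x)-X(x,F,0)]/(Nx)$ and similarly for $Y$. This is the form
expected from a GS mechanism with localized sources. We have not examined the
quantization of those sources.

Two other questions remain open. One is the extension to non-abelian stabilizers
and to intersecting fixed planes, such as those of $T^6/\Z_4$, where the twisted
fields on each plane are themselves subject to an orbifold projection. The other
is the classification of the obstructions that arise when $N$ and $t(H)$ have a
common factor. It would be interesting to know whether the phenomenon of
section~\ref{sec:spin} also occurs for $Spin(10)$ or for the exceptional groups.

\begin{thebibliography}{99}

\bibitem{Dixon} L.~Dixon, J.~Harvey, C.~Vafa and E.~Witten,
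Nucl.\ Phys.\ B {\bf 261} (1985) 678; B {\bf 274} (1986) 285.

\bibitem{gs} M.B.~Green and J.H.~Schwarz, Phys.\ Lett.\ B {\bf 149} (1984) 117.

\bibitem{ACG} N.~Arkani-Hamed, A.G.~Cohen and H.~Georgi,
\emph{Anomalies on orbifolds}, hep-th/0103135.

\bibitem{SSSZ} C.A.~Scrucca, M.~Serone, L.~Silvestrini and F.~Zwirner,
\emph{Anomalies in orbifold field theories}, hep-th/0110073.

\bibitem{PR} L.~Pilo and A.~Riotto,
\emph{On anomalies in orbifold theories}, hep-th/0202144.

\bibitem{BCCRS} R.~Barbieri, R.~Contino, P.~Creminelli, R.~Rattazzi and
C.A.~Scrucca, \emph{Anomalies, Fayet--Iliopoulos terms and the consistency of
orbifold field theories}, hep-th/0203039.

\bibitem{Lee} H.M.~Lee,
\emph{Anomalies on orbifolds with gauge symmetry breaking}, hep-th/0211126.

\bibitem{ABC} T.~Asaka, W.~Buchm\"uller and L.~Covi,
\emph{Bulk and brane anomalies in six dimensions}, hep-ph/0209144.

\bibitem{GQ} G.~von Gersdorff and M.~Quir\'os,
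\emph{Localized anomalies in orbifold gauge theories}, hep-th/0305024.

\bibitem{SS} C.A.~Scrucca and M.~Serone,
\emph{Anomalies in field theories with extra dimensions}, hep-th/0403163.

\bibitem{Zhang} H.Y.~Zhang,
\emph{Perturbative anomaly inflow on orbifolds}, arXiv:2608.23326.

\bibitem{vG} G.~von Gersdorff,
\emph{Anomalies on six dimensional orbifolds}, hep-th/0612212.

\bibitem{IR} L.E.~Ib\'a\~nez and G.G.~Ross, Phys.\ Lett.\ B {\bf 260} (1991) 291.

\bibitem{PTWW} J.~Preskill, S.P.~Trivedi, F.~Wilczek and M.B.~Wise,
Nucl.\ Phys.\ B {\bf 363} (1991) 207.

\bibitem{cryst} R.~Thorngren and D.V.~Else, arXiv:1612.00846;
M.~Cheng and C.~Wang, arXiv:1810.12308.

\bibitem{monod} P.~Boyle Smith, M.~Caramanti, G.~Cuomo, M.~Tortora and Y.~Wang,
\emph{Monodromy defects, anomalies, and spontaneous symmetry breaking},
arXiv:2612.04305.

\bibitem{GTW} S.~Groot Nibbelink, M.~Trapletti and M.G.A.~Walter, hep-th/0701227.

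\bibitem{Dem} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de
Weyl et torsion}, Invent.\ Math.\ {\bf 21} (1973) 287.

\bibitem{eta} H.~Donnelly, Indiana Univ.\ Math.\ J.\ {\bf 27} (1978) 889;
P.B.~Gilkey, Invent.\ Math.\ {\bf 76} (1984) 421.

\bibitem{discrete} I.~Garc\'{\i}a-Etxebarria and M.~Montero, arXiv:1808.00009;
C.-T.~Hsieh, arXiv:1808.02881.

\bibitem{Tot} B.~Totaro, \emph{The torsion index of the spin groups},
Duke Math.\ J.\ {\bf 129} (2005) 249.

\bibitem{Borel} A.~Borel, T\^ohoku Math.\ J.\ {\bf 13} (1961) 216;
R.~Steinberg, \emph{Torsion in reductive groups}, Adv.\ Math.\ {\bf 15} (1975) 63.

\bibitem{Wen} X.-G.~Wen, Chin.\ Phys.\ Lett.\ {\bf 30} (2013) 111101,
arXiv:1305.1045.

\bibitem{WY} E.~Witten and K.~Yonekura,
\emph{Anomaly inflow and the $\eta$-invariant}, arXiv:1909.08775.

\end{thebibliography}

\end{document}
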